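\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\AMC}{\mathsf{AMC}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\amcle}{\preccurlyeq}
\newcommand{\br}{\mathbf r}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{An Unconditional Lower Bound for the Algebraic Monotone Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hrube\v{s}' Algebraic Monotone Calculus $\AMC$ derives inclusions $\supp(f)\subseteq\supp(g)$
between polynomials with nonnegative coefficients. A short derivation amounts to small monotone
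arithmetic circuits for $f$, $g$ and $g-\epsilon f$, where $\epsilon>0$ may be as small as the
prover likes. Earlier lower bounds restrict the shape of the circuit and, outside a fragment
equivalent to Sherali--Adams, the size of $\epsilon$. We prove a superpolynomial lower bound with
neither restriction. We give explicit $n$-variate polynomials $f$ and $g$ with
$\supp(f)\subseteq\supp(g)$ and monotone circuits of size $O(n^3)$, such that $g-\epsilon f$
requires monotone circuits of size $n^{\Omega(\log n)}$ for every $\epsilon\in(0,1]$. Hence $\AMC$
is not polynomially bounded. We also show that adding the Boolean axioms to $\AMC$ shortens proofs
superpolynomially.

The proof uses the monomials missing from $g$ to control the gates of a monotone circuit. After a
restriction, every balanced product in the circuit flattens to a matrix that is either sparse or of
low rank, while $\epsilon f$ flattens to a positive diagonal matrix. A rank argument then gives a
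bound in which $\epsilon$ does not appear. The method does not cover the encoding of DNF
tautologies, where $g$ has full support.
\end{abstract}

\section{Introduction}

Hrube\v{s} \cite{Hrubes20} showed that lower bounds for several non-monotone models would follow
from monotone lower bounds that are sensitive to an arbitrarily small perturbation. He also
introduced a proof system, the Algebraic Monotone Calculus, whose proof size is governed by such
perturbations, and left open the problem of proving a superpolynomial lower bound for it. This paper
gives such a bound. We first recall the system and what was known.

\paragraph{The Algebraic Monotone Calculus.}
A real polynomial is \emph{monotone} if its coefficients are nonnegative, and its \emph{support} is
its set of monomials. A line $f\amcle g$ of $\AMC$ asserts that $\supp(f)\subseteq\supp(g)$. This
holds exactly when $g-\epsilon f$ is monotone for some $\epsilon>0$, which we call the
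\emph{shift}. Up to a constant factor, the proof size of $f\amcle g$ is the least size of a monotone
circuit computing $f$, $g$ and $g-\epsilon f$, minimised over all shifts. A nontrivial lower bound
therefore needs a valid line $f\amcle g$ in which $f$ and $g$ have small monotone circuits, while
$g-\epsilon f$ has none for any $\epsilon>0$.

The usual methods do not apply to such a target. For small $\epsilon$ it has the same support as the
easy polynomial $g$, so arguments that see only the support, as in \cite{JerrumSnir82}, fail. It is
arbitrarily close to $g$ in every norm, so discrepancy arguments fail as well. It also has a small
circuit with one subtraction. Valiant \cite{Valiant80} showed that one subtraction can save a great
deal. Here it must do so however little is subtracted.

The system has two propositional readings. In the first, a monotone Boolean circuit $A$ becomes a
polynomial $F_A$ when $\vee,\wedge$ are replaced by $+,\times$, and a proof of $F_A\amcle F_B$
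certifies $A\to B$. This makes $\AMC$ a weakening of the monotone calculus of Atserias, Galesi and
Pudl\'ak \cite{AGP02}. What it lacks are the \emph{Boolean axioms} $p\amcle1$ and $p\amcle p^2$, and
whether they shorten proofs is recorded as open in \cite[Sec.~1]{Part26}. In the second reading a
DNF tautology $A$ is encoded by a line $\chi(1)\amcle\chi(A)$, where both sides contain one monomial
for each truth assignment.

\paragraph{Lower bounds for fragments.}
The closest earlier work is that of Part \cite{Part26}, which uses the DNF encoding. It shows that
depth-three proofs built from subcubes are polynomially equivalent to Sherali--Adams, and so obtains
exponential bounds for that fragment at every shift. For arbitrary depth-three proofs it gives
exponential bounds down to exponentially small shifts. For formulas of bounded mixed-product depth
it gives superpolynomial bounds down to inverse-polynomial shifts. It also shows that both kinds of
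restriction matter: Tseitin formulas, which are hard at depth three and constant shift, become easy
when the shift is tiny or the depth is logarithmic.

\paragraph{Other $\epsilon$-sensitive bounds.}
Discrepancy gives exponential monotone circuit lower bounds for perturbations of the full
set-multilinear polynomial, down to exponentially small $\epsilon$ \cite{CDM21,CDGM22}. There the
perturbing polynomial is itself hard for monotone circuits. Very recently, superpolynomial lower
bounds have been reported for general arithmetic circuits, and exponential ones for noncommutative
circuits; see \cite{NC26} and its references. Perturbing by a polynomial that is hard for general
circuits gives monotone hardness at every $\epsilon>0$. In both cases the perturbing polynomial has
no small monotone circuit, so neither gives a nontrivial lower bound for $\AMC$. We use none of these
results.

\subsection{Our contributions}

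\subsubsection{A lower bound at every shift and every depth}

\begin{theorem}[Informal; Theorem~\ref{thm:main} and Corollary~\ref{cor:amc}]
There is an explicit family of pairs $f,g$ of multilinear polynomials in $n$ variables, with
coefficients in $\{0,1\}$, monotone circuits of size $O(n^3)$ and $\supp(f)\subseteq\supp(g)$, such
that for every $\epsilon\in(0,1]$ every monotone circuit computing $g-\epsilon f$ has size
$n^{\Omega(\log n)}$. Every $\AMC$ proof of $f\amcle g$ has size $n^{\Omega(\log n)}$.
\end{theorem}

The monomials of $f$ and $g$ are the points of two sets $D\subseteq G$ in a vector space over a
finite field. Each node of a binary tree holds a long vector. The leaves are matched in pairs, and
each matched leaf also holds a scalar. In $D$ all the vectors are equal and matched scalars are
equal. The set $G$ keeps only a few consequences of this: one linear equation for each edge of the
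tree, and one quadratic equation linking the scalars to the vectors.

The natural circuit for $f$ handles one coordinate of all the vectors at a time. The natural circuit
for $g$ handles one node at a time. We choose the equations so that nothing in between is useful.
Write a monotone circuit for $g-\epsilon f$ as a sum of balanced products, fix all the vectors to a
suitable common value, and arrange the remaining coefficients in a matrix in which $f$ becomes the
identity. Every product is supported inside $G$, and we show that this leaves it two possibilities.
Either it behaves like a gate of $f$ and its matrix is sparse, or its matrix has low rank, like that
of a gate of $g$. Thus
\[
  \epsilon\cdot\mathrm{Id}+(\text{sparse and nonnegative})=(\text{low rank}).
\]
This is impossible, because the left side has a large diagonal submatrix with positive diagonal
entries. Only the sign of $\epsilon$ is used.

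Three ingredients come from earlier work. The decomposition into balanced products is standard
\cite{RazYehudayoff11,Yehudayoff19}. Bounding the rank of a product by the imbalance between its row
and column variables is Raz's method \cite{Raz09}. The idea that sets with small boundary in a
binary tree must be unbalanced is due to Hrube\v{s} and Yehudayoff \cite{HrubesYehudayoff16}, who
used it to separate monotone circuits from monotone branching programs. What is new is the pair
$D\subseteq G$ and the dichotomy between sparsity and low rank that it forces.

\subsubsection{The Boolean axioms}

\begin{theorem}[Informal; Theorem~\ref{thm:boolean}]
There are monotone Boolean circuits $A,B$ of polynomial size such that $F_A\amcle F_B$ has a proof
of polynomial size in $\AMC$ with the Boolean axioms, and requires size $n^{\Omega(\log n)}$ in
$\AMC$.
\end{theorem}

This answers the question about the Boolean axioms in the first propositional reading. Our lines are
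not of the form $\chi(1)\amcle\chi(A)$, and the corresponding questions for the DNF encoding remain
open (Section~\ref{sec:conclusion}).

\section{Preliminaries}

\subsection{The \texorpdfstring{$\AMC$}{AMC} proof system}

A \emph{monotone circuit} has variables and nonnegative real constants as inputs, and sum and
product gates of fan-in two. Its size is its number of gates, inputs included. Its depth and its
constants are unrestricted.

\begin{definition}[{\cite[Sec.~2.3]{Hrubes20}}]
The lines of $\AMC$ are expressions $f\amcle g$ with $f,g$ monotone polynomials. The axioms are
$f\amcle f$, and $a\amcle b$ for reals $a\geq0$ and $b>0$. The rules are transitivity and, for
$\circ\in\{+,\times\}$, the inference of $f_1\circ f_2\amcle g_1\circ g_2$ from $f_1\amcle g_1$ and
$f_2\amcle g_2$. The size of a proof with $m$ lines is the least $s\geq m$ such that one monotone
circuit of size $s$ computes all the polynomials in it.
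\end{definition}

Lines relate polynomials and not circuits, so polynomial identities may be used freely. Every valid
line is provable \cite[Prop.~2.6]{Hrubes20}. We need one direction of the characterisation of proof
size.

\begin{theorem}[{\cite[Thm.~2.7]{Hrubes20}}]\label{thm:hrubes}
If $f\amcle g$ has an $\AMC$ proof of size $s$, then for some $\epsilon>0$ the polynomial
$g-\epsilon f$ has a monotone circuit of size $O(s)$.
\end{theorem}

\subsection{Balanced products}

Let $\F$ be a finite field and $\mathcal B$ a finite set of \emph{coordinates}. For each
$B\in\mathcal B$ take a block of variables $x_B(\alpha)$, $\alpha\in\F$. A polynomial is
\emph{set-multilinear on $S\subseteq\mathcal B$} if each of its monomials has exactly one variable
from each block in $S$ and no others. A point $p\in\F^{\mathcal B}$ gives the monomial
$\mathbf x^p=\prod_Bx_B(p_B)$. We identify a real polynomial $P$ that is set-multilinear on
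$\mathcal B$ with the function that sends $p$ to the coefficient of $\mathbf x^p$.

Suppose that at least two coordinates are \emph{marked}. The \emph{weight} of
$S\subseteq\mathcal B$ is the fraction of the marked coordinates that lie in $S$. A \emph{balanced
product} is a function
\[
  R(p)=u(p_S)\,u'(p_{\bar S}),\qquad u,u'\geq0,
\]
where $S$ has weight in $[\frac13,\frac23]$ and $\bar S=\mathcal B\setminus S$. If $R$ is positive
at $p$ and at $p'$, then it is positive at the \emph{hybrid} $(p_S,p'_{\bar S})$. We include the
proof of the standard decomposition, since we measure balance on the marked coordinates only.

\begin{lem}[Decomposition]\label{lem:decomp}
If $P$ is set-multilinear on $\mathcal B$ and has a monotone circuit of size $s$, then $P$ is a sum
of at most $s$ balanced products.
\end{lem}

\begin{proof}
We use induction on $s$, and may assume $P\neq0$. Remove the gates that compute zero and then those
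not connected to the output. If a remaining gate computes $u$, there is a monomial $\mu$ with
$\supp(\mu u)\subseteq\supp(P)$, since nothing cancels. So $u$ is set-multilinear on some set. The
children of a sum gate have the same set as the gate, and the sets of the children of a product gate
partition the set of the gate.

Walk down from the output, always moving to a child of larger weight. Each step at most halves the
weight, and an input has weight at most $\frac12$. So we reach a gate, computing $u$, whose set $S$
has weight in $[\frac13,\frac23]$. Replacing this gate by a new variable shows that
$P=\sum_jP_ju^j$ with every $P_j$ monotone. No monomial of $P$ uses a block twice, so $P_j=0$ for
$j\geq2$, and $P_1$ is set-multilinear on $\bar S$. Thus $P_1u$ is a balanced product. The
polynomial $P_0$ is set-multilinear on $\mathcal B$. It is zero or has a smaller circuit, obtained
by setting the gate to zero and simplifying.
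\end{proof}

\subsection{Colourings of a binary tree}

A \emph{colouring} of a tree assigns $0$ or $1$ to each node. An edge is \emph{bichromatic} if its
ends have different colours. The next lemma is proved in Appendix~\ref{sec:tree}.

\begin{lem}[Tree imbalance]\label{lem:tree}
Let $h$ be sufficiently large, and identify the leaves of the complete binary tree of depth $h$ with
$[k]$, where $k=2^h$. There is a set $I\subseteq[k]$ with $k/2\leq|I|\leq3k/4$ that has the following
property. If a colouring has at most $\lfloor h/200\rfloor$ bichromatic edges, and its set $X$ of
leaves of colour $1$ satisfies $k/4\leq|X|\leq3k/4$, then
\[
  \bigl|\,k\,|X\cap I|-|X|\,|I|\,\bigr|\;\geq\;k^{3/2}/14 .
\]
\end{lem}

\section{The lower bound}\label{sec:lb}

\subsection{Setting}

Throughout, $h$ is a sufficiently large integer and
\[
  k=2^h,\qquad q=k^6,\qquad K=2k^2,\qquad c=\lfloor h/200\rfloor .
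\]
Let $\F$ be the field with $q$ elements. It has characteristic two. We use the convention $0^0=1$.

Let $T$ be the complete binary tree of depth $2h$. It has fewer than $K$ edges. The $k$ subtrees
rooted at depth $h$ are the \emph{cells}, numbered by $[k]$. The leaves of cell $i$ are called
$(i,1),\dots,(i,k)$. A leaf $\ell=(i,j)$ with $i\neq j$ is a \emph{terminal}. Its partner is
$\ell^*=(j,i)$, and the pair $\{\ell,\ell^*\}$ is a \emph{wire}. Exactly one wire joins any two
cells.

Give each edge $e$ an exponent $r(e)\in\{0,\dots,K-1\}$, with distinct edges receiving distinct
exponents. Separately, give the wires distinct exponents from the same range, and write
$r(\ell)=r(\ell^*)$ for the exponent of $\{\ell,\ell^*\}$.

The coordinates are $z_{a,v}$, for each node $a$ of $T$ and each $v\in\F$, and $y_\ell$, for each
terminal $\ell$. The marked coordinates are the $z_{a,v}$ in which $a$ is a leaf. We write
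$x_{a,v}(\alpha)$ and $x_\ell(\alpha)$ for the corresponding variables. The number $n$ of variables
satisfies $k^{14}\leq n\leq2k^{14}$.

Let $G$ be the set of points that satisfy the \emph{tree equations}
\begin{equation}\label{eq:tree}
  \sum_{v\in\F}v^{r(e)}\,(z_{a,v}+z_{b,v})=0\qquad\text{for every edge }e=\{a,b\}
\end{equation}
and the \emph{quadratic equation}
\begin{equation}\label{eq:quad}
  \sum_{\ell\text{ terminal}}y_\ell\sum_{v\in\F}v^{r(\ell)}\,z_{\ell,v}=0 .
\end{equation}
A point is \emph{synchronised at $\zeta\in\F^{\F}$} if $z_{a,v}=\zeta_v$ for all $a$ and $v$. Let $D$
be the set of points that are synchronised at some $\zeta$ and have $y_\ell=y_{\ell^*}$ for all
terminals $\ell$. Define
\[
  f=\sum_{p\in D}\mathbf x^p,\qquad g=\sum_{p\in G}\mathbf x^p .
\]
At a point of $D$ the equations \eqref{eq:tree} hold, and the two ends of each wire cancel in
\eqref{eq:quad}. So $D\subseteq G$, and the line $f\amcle g$ is valid. The inclusion is strict,
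since $G$ contains every point whose $z$-coordinates are zero.

\subsection{Small circuits for \texorpdfstring{$f$ and $g$}{f and g}}

\begin{prop}\label{prop:easy}
The polynomials $f$ and $g$ have monotone circuits of size $O(n^3)$ that use only the constants $0$
and $1$ and can be constructed in time polynomial in $n$.
\end{prop}

\begin{proof}
For $f$ we have the formula
\begin{equation}\label{eq:f}
  f=\prod_{v\in\F}\Bigl(\sum_{\alpha}\prod_a x_{a,v}(\alpha)\Bigr)\cdot
    \prod_{\{\ell,\ell^*\}}\Bigl(\sum_\eta x_\ell(\eta)\,x_{\ell^*}(\eta)\Bigr).
\end{equation}

For $g$, enumerate $\F=\{v_1,\dots,v_q\}$. Take a node $a$, a list $\br=(r_1,\dots,r_t)$ of at most
three exponents, and $\beta\in\F^t$. Write $v^{\br}=(v^{r_1},\dots,v^{r_t})$. Let $Z_a^j[\br,\beta]$
be the sum of the monomials $\prod_{i\leq j}x_{a,v_i}(\alpha_i)$ with
$\sum_{i\leq j}\alpha_iv_i^{\br}=\beta$. Then $Z_a^0[\br,\beta]$ is $1$ if $\beta=0$ and is $0$
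otherwise, and
\begin{equation}\label{eq:rec}
  Z_a^j[\br,\beta]=\sum_{\alpha\in\F}x_{a,v_j}(\alpha)\,Z_a^{j-1}[\br,\beta+\alpha v_j^{\br}] .
\end{equation}
For given $a$ and $\br$, this computes all the polynomials $Z_a[\br,\beta]:=Z_a^q[\br,\beta]$ with
$O(q^5)$ gates.

Let $\br_a$ list the exponents of the edges at $a$, followed by $r(a)$ if $a$ is a terminal. It has
length at most three. Group the points of $G$ by the values of their linear forms. This gives
\begin{equation}\label{eq:g}
  g=\sum\ \prod_aZ_a[\br_a,\boldsymbol\beta_a]\ \prod_\ell x_\ell(\eta_\ell).
\end{equation}
The sum is over all labels $\beta_e\in\F$ of the edges and $\beta_\ell,\eta_\ell\in\F$ of the
terminals such that $\sum_\ell\eta_\ell\beta_\ell=0$, and $\boldsymbol\beta_a$ lists the
$\beta$-labels that correspond to $\br_a$.

Evaluate \eqref{eq:g} from the leaves upwards. At each node keep one polynomial for each value of
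two quantities: the label of the parent edge, and the sum of $\eta_\ell\beta_\ell$ over the
terminals below. Each of these $q^2$ polynomials costs $O(q^3)$ gates. The total size is
$O(k^2q^5)=O(n^3)$.
\end{proof}

\subsection{The flattening and the plan of the proof}

Take $I\subseteq[k]$ from Lemma~\ref{lem:tree}, applied to the part of $T$ of depth at most $h$,
whose leaves are the roots of the cells. Put $J=[k]\setminus I$ and $N=|I||J|$. Both $I$ and $J$ have
size at least $k/4$. For $i\in I$ and $j\in J$ we call $(i,j)$ a \emph{row terminal} and $(j,i)$ a
\emph{column terminal}. These $2N$ terminals and their $N$ wires are \emph{tested}.

Let $P$ be a real function on points and let $\zeta\in\F^\F$. The \emph{flattening} $M_\zeta(P)$ is
the $q^N\times q^N$ real matrix whose rows and columns are indexed by $\F^{I\times J}$. Its entry at
$(\eta,\eta')$ is the value of $P$ at the point that is synchronised at $\zeta$, has
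$y_{(i,j)}=\eta_{ij}$ and $y_{(j,i)}=\eta'_{ij}$ for $(i,j)\in I\times J$, and has $y_\ell=0$ at the
untested terminals.

Such a point lies in $D$ exactly when $\eta=\eta'$. It lies in $G$ exactly when
$\lambda(\eta)=\lambda(\eta')$, where $\lambda$ is the $\F$-linear form obtained by substituting
$\zeta$ in \eqref{eq:quad}. So $M_\zeta(g)$ consists of at most $q$ all-ones blocks, and
\begin{equation}\label{eq:flat}
  M_\zeta(f)=\mathrm{Id},\qquad \rk M_\zeta(g)\leq q .
\end{equation}

For a balanced product $R$, let $\mathcal Z(R)$ be the set of $\zeta$ such that $R$ is positive at
some point synchronised at $\zeta$. Call $R$ \emph{dense} if $|\mathcal Z(R)|\geq q^{q-c}$. The
products that are not dense will be removed by the choice of $\zeta$. The main work is the following
statement about the others.

\begin{prop}[Dichotomy]\label{prop:dichotomy}
Let $R$ be a dense balanced product that vanishes outside $G$, and let $\zeta\in\F^\F$. Then
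$M_\zeta(R)$ has at most $q^{N+c^2+2c}$ nonzero entries, or it has rank at most $q^{N-k/20}$.
\end{prop}

In Sections~\ref{sec:force-tree}--\ref{sec:dichotomy} we fix such $R$ and $\zeta$, and let $S$ be the
set of coordinates that defines $R$. Put
\[
  W=\Bigl\{\xi\in\F^\F:\ \sum_v\xi_v(\zeta'_v+\zeta''_v)=0
     \text{ for all }\zeta',\zeta''\in\mathcal Z(R)\Bigr\}.
\]
The sums $\zeta'+\zeta''$ span a subspace of $\F^\F$ with at least $|\mathcal Z(R)|\geq q^{q-c}$
elements. Hence
\begin{equation}\label{eq:W}
  \dim W\leq c .
\end{equation}
We shall obtain vectors in $W$ by evaluating the equations of $G$ at hybrids. The tree equations
will show that $S$ has a small boundary in $T$. The quadratic equation will then constrain the
$y$-coordinates on the support of $R$.

\subsection{What the tree equations force}\label{sec:force-tree}

Each $v\in\F$ defines a colouring $\kappa_v$ of $T$, in which $\kappa_v(a)=1$ exactly when
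$z_{a,v}\in S$. For an edge $e$, let $\Delta_e$ be the set of $v$ for which $e$ is bichromatic in
$\kappa_v$. Call $e$ \emph{heavy} if $|\Delta_e|\geq2^cK$.

\begin{lem}[Few heavy edges]\label{lem:heavy}
At most $c$ edges are heavy.
\end{lem}

\begin{proof}
Let $\delta_e\in\F^\F$ have entry $v^{r(e)}$ at each $v\in\Delta_e$ and entry $0$ elsewhere. Take two
points at which $R$ is positive, synchronised at $\zeta'$ and $\zeta''$. Their hybrid lies in $G$.
In the hybrid, for $e=\{a,b\}$, the sum $z_{a,v}+z_{b,v}$ is $\zeta'_v+\zeta''_v$ if $v\in\Delta_e$
and is $0$ otherwise. So \eqref{eq:tree} shows that $\delta_e\in W$.

Suppose that $e_0,\dots,e_c$ are distinct heavy edges. By \eqref{eq:W} there is a relation
$\sum_i\lambda_i\delta_{e_i}=0$, and we may assume $\lambda_0\neq0$. Classify the elements
$v\in\Delta_{e_0}$ by the set $\{i:v\in\Delta_{e_i}\}$. There are at most $2^c$ classes, so some set
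$E\ni0$ occurs for at least $K$ elements $v$. Each of them satisfies
$\sum_{i\in E}\lambda_iv^{r(e_i)}=0$. The exponents are distinct, so the left side is a nonzero
polynomial in $v$ of degree less than $K$. This is a contradiction.
\end{proof}

Call a colouring $\kappa$ \emph{popular} if all its bichromatic edges are heavy and
$\kappa=\kappa_v$ for at least $K$ values of $v$.

\begin{lem}[Most colourings are popular]\label{lem:popular}
The colouring $\kappa_v$ is popular for all but at most $q/100$ values of $v$.
\end{lem}

\begin{proof}
Fewer than $K\cdot2^cK$ values of $v$ lie in $\Delta_e$ for some edge $e$ that is not heavy. For any
other $v$, the colouring $\kappa_v$ is determined by the colour of the root and a subset of the
heavy edges. There are at most $2^{c+1}$ such colourings, and each unpopular one occurs fewer than
$K$ times. The number of exceptions is therefore at most
$2^cK^2+2^{c+1}K\leq2^{c+3}k^4\leq q/100$.
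\end{proof}

\subsection{What the quadratic equation forces}

For a terminal $\ell$, put $\sigma(\ell)=1$ if $y_\ell\in S$ and $\sigma(\ell)=0$ otherwise. Let $Y$
be the set of vectors $y=(y_\ell)_\ell$ such that $R$ is positive at the point that is synchronised
at $\zeta$ and has these $y$-coordinates.

\begin{lem}[Constraints on wires]\label{lem:wires}
The set $Y$ is covered by at most $q^{2c}$ cosets of a linear space $L$ with the following property.
For every $d\in L$, every popular colouring $\kappa$, every $t\in\{0,1\}$ and every wire $w$,
\begin{equation}\label{eq:wire}
  \sum_{\ell\in w:\ \sigma(\ell)=t\neq\kappa(\ell)}d_\ell=0 .
\end{equation}
\end{lem}

\begin{proof}
For $t\in\{0,1\}$ define a linear map $\xi^t$, from vectors indexed by the terminals to $\F^\F$, by
\[
  \xi^t(d)_v=\sum_{\ell:\ \sigma(\ell)=t\neq\kappa_v(\ell)}d_\ell\,v^{r(\ell)} ,
\]
and let $L=\ker\xi^0\cap\ker\xi^1$. Let $d\in L$ and let $\kappa$ be popular. Consider the polynomial
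whose coefficient at the exponent of each wire $w$ is the left side of \eqref{eq:wire}. It has
degree less than $K$. At every $v$ with $\kappa_v=\kappa$ its value is $\xi^t(d)_v=0$. There are at
least $K$ such $v$, so the polynomial is zero. This proves \eqref{eq:wire}.

Next we show that $\xi^t(y+\tilde y)\in W$ for all $y,\tilde y\in Y$. By the symmetry between $S$
and $\bar S$, it suffices to treat $t=1$. Let $p,\tilde p$ be the points synchronised at $\zeta$ that
correspond to $y,\tilde y$. Let $p',p''$ be any points at which $R$ is positive, synchronised at
$\zeta',\zeta''$ respectively. The four hybrids
\[
  (p_S,p'_{\bar S}),\qquad(p_S,p''_{\bar S}),\qquad
  (\tilde p_S,p'_{\bar S}),\qquad(\tilde p_S,p''_{\bar S})
\]
lie in $G$. Add the four instances of \eqref{eq:quad}, and consider what a product
$y_\ell z_{\ell,v}$ contributes to the sum.
\begin{itemize}
\item If both coordinates are in $S$, or both are in $\bar S$, the four values cancel in pairs.
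\item If $z_{\ell,v}\in S$ and $y_\ell\notin S$, the contribution is a multiple of
  $\zeta_v+\zeta_v=0$.
\item If $y_\ell\in S$ and $z_{\ell,v}\notin S$, the contribution is
  $(y_\ell+\tilde y_\ell)(\zeta'_v+\zeta''_v)$.
\end{itemize}
So the sum of the four equations is $\sum_v\xi^1(y+\tilde y)_v(\zeta'_v+\zeta''_v)=0$. This holds for
all $\zeta',\zeta''\in\mathcal Z(R)$, as required.

It follows from \eqref{eq:W} that the pair $(\xi^0(y),\xi^1(y))$ takes at most $q^{2c}$ values as $y$
ranges over $Y$. Two vectors with the same value lie in the same coset of $L$.
\end{proof}

\subsection{Sparse or of low rank}\label{sec:dichotomy}

\begin{proof}[Proof of Proposition~\ref{prop:dichotomy}]
Call a tested terminal $\ell$ \emph{frozen} if $d_\ell=0$ for all $d\in L$. The coordinate $y_\ell$ of
a frozen terminal is constant on each coset of $L$.

Suppose first that at least $k/8$ terminals are frozen. Then at least $k/16$ row terminals, or at
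least $k/16$ column terminals, are frozen. By Lemma~\ref{lem:wires}, the nonzero entries of
$M_\zeta(R)$ lie in at most $q^{2c}q^{N-k/16}$ rows, or in at most that many columns. The rank is
then at most $q^{N-k/20}$. From now on we assume that fewer than $k/8$ terminals are frozen.

\medskip\noindent\emph{Step 1: wires with no frozen end.}
Let $\{\ell,\ell^*\}$ be a tested wire with no frozen end. We claim that
\begin{equation}\label{eq:agree}
  \sigma(\ell)-\sigma(\ell^*)=\kappa(\ell)-\kappa(\ell^*)
  \qquad\text{for every popular }\kappa ,
\end{equation}
where the differences are taken in the integers. If $\sigma$ and $\kappa$ agree at both ends, this
is clear. If they disagree at exactly one end, then \eqref{eq:wire} shows that this end is frozen,
which is excluded. Suppose they disagree at both ends. If $\sigma(\ell)\neq\sigma(\ell^*)$, then
\eqref{eq:wire} for the two values of $t$ shows that both ends are frozen. So
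$\sigma(\ell)=\sigma(\ell^*)$, and both sides of \eqref{eq:agree} are zero.

\medskip\noindent\emph{Step 2: the intact cells are all of one kind.}
Call a cell \emph{intact} if it contains no heavy edge. By Lemma~\ref{lem:heavy}, all but at most
$c$ cells are intact. Every popular colouring is constant on every intact cell, and popular
colourings exist by Lemma~\ref{lem:popular}. Call an intact cell \emph{pure} if all popular
colourings give it the same colour, and \emph{mixed} otherwise.

For a wire joining a pure cell to a mixed cell, the right side of \eqref{eq:agree} varies with
$\kappa$ and the left side does not. So every tested wire of this kind has a frozen end.

Suppose that both kinds of cell occur. Each of $I$ and $J$ contains at least $k/4-c$ intact cells.
If one of the two sets contains both kinds, then every intact cell of the other set is joined by a
tested wire to a cell of the opposite kind. Otherwise the intact cells of $I$ are of one kind and
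those of $J$ are of the other. In either case at least $k/4-c>k/8$ tested wires have a frozen end,
contrary to our assumption. Hence all intact cells are mixed, or all are pure.

\medskip\noindent\emph{Step 3: if they are mixed, the matrix is sparse.}
Take a tested wire with an end $\ell$ in an intact cell. The cell is mixed, so some popular $\kappa$
has $\kappa(\ell)\neq\sigma(\ell)$. For this $\kappa$ and $t=\sigma(\ell)$, equation
\eqref{eq:wire} is a nontrivial linear equation in $(d_\ell,d_{\ell^*})$. All but at most $c^2$ tested
wires have such an end, and different wires give equations on disjoint coordinates. So the vectors
of $L$ that are supported on the tested terminals form a space of dimension at most
$2N-(N-c^2)=N+c^2$. Each coset of $L$ therefore accounts for at most $q^{N+c^2}$ entries of
$M_\zeta(R)$. By Lemma~\ref{lem:wires} there are at most $q^{N+c^2+2c}$ nonzero entries.

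\medskip\noindent\emph{Step 4: if they are pure, the rank is low.}
Fix a popular colouring $\kappa$, and let $X\subseteq[k]$ be the set of cells whose root has colour
$1$. Suppose that $\kappa_v$ is popular and that $a$ is a leaf of an intact cell $i$. The cell is
pure, so $z_{a,v}\in S$ exactly when $i\in X$. By Lemma~\ref{lem:popular}, the weight of $S$ thus
differs from $|X|/k$ by at most $1/100+c/k\leq1/12$. Hence $k/4\leq|X|\leq3k/4$. The colouring
$\kappa$ has at most $c$ bichromatic edges, so Lemma~\ref{lem:tree} applies to $X$.

Let $m_1$ be the number of row terminals with $y_\ell\in S$, and let $m_2$ be the number of column
terminals with $y_\ell\in S$. Then
\[
  m_1-m_2=\sum_{i\in I,\ j\in J}\bigl(\sigma(i,j)-\sigma(j,i)\bigr).
\]
At most $ck$ tested wires meet a cell that is not intact, and fewer than $k/8$ have a frozen end.
For every other wire, \eqref{eq:agree} shows that the summand is $\mathbf 1_X(i)-\mathbf 1_X(j)$.
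Moreover
\[
  \sum_{i\in I,\ j\in J}\bigl(\mathbf 1_X(i)-\mathbf 1_X(j)\bigr)
  =|X\cap I|\,|J|-|X\cap J|\,|I|=k\,|X\cap I|-|X|\,|I| .
\]
Each exceptional wire changes the sum by at most $2$, so
\[
  |m_1-m_2|\;\geq\;k^{3/2}/14-2ck-k/4\;\geq\;k .
\]
Finally, $R=u(p_S)u'(p_{\bar S})$. Up to the order of rows and columns, $M_\zeta(R)$ is therefore the
Kronecker product of a $q^{m_1}\times q^{m_2}$ matrix and a $q^{N-m_1}\times q^{N-m_2}$ matrix. Its
rank is at most
\[
  q^{\min(m_1,m_2)+\min(N-m_1,N-m_2)}=q^{N-|m_1-m_2|}\leq q^{N-k}. \qedhere
\]
\end{proof}

\subsection{The lower bound at every shift}

The argument allows each coefficient on $D$ to be lowered by a different amount.

\begin{theorem}[Lower bound at every shift]\label{thm:main}
Let $h$ be sufficiently large. Let $\tilde f=\sum_{p\in D}\epsilon_p\mathbf x^p$, where the numbers
$\epsilon_p\in(0,1]$ are arbitrary. Then every monotone circuit computing $g-\tilde f$ has size at
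least
\[
  q^c=2^{6h\lfloor h/200\rfloor}=n^{\Omega(\log n)} .
\]
In particular this holds for $g-\epsilon f$, for every $\epsilon\in(0,1]$.
\end{theorem}

\begin{proof}
Suppose there is a circuit of size less than $q^c$. By Lemma~\ref{lem:decomp},
$g-\tilde f=\sum_iR_i$ is a sum of fewer than $q^c$ balanced products. They are nonnegative, so each
of them vanishes outside $G$.

The sets $\mathcal Z(R_i)$ of the products that are not dense cover fewer than
$q^c\cdot q^{q-c}=q^q$ vectors. Choose $\zeta\in\F^\F$ outside all of these sets. Then
$M_\zeta(R_i)=0$ for every product that is not dense.

Apply Proposition~\ref{prop:dichotomy} to the dense products. Let $M_{\mathrm{sp}}$ be the sum of the
flattenings that have at most $q^{N+c^2+2c}$ nonzero entries, and let $M_{\mathrm{lr}}$ be the sum of
the others. Then
\[
  B:=M_\zeta(\tilde f)+M_{\mathrm{sp}}=M_\zeta(g)-M_{\mathrm{lr}} .
\]
The second expression and \eqref{eq:flat} give
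\[
  \rk B\;\leq\;q+q^{N+c-k/20}\;\leq\;q^{N+c+1-k/20}.
\]

Now use the first expression. The matrix $M_\zeta(\tilde f)$ is diagonal with positive diagonal
entries, and $M_{\mathrm{sp}}$ is nonnegative. So every diagonal entry of $B$ is positive, and at most
$q^{N+c^2+3c}$ of its other entries are nonzero. Form a graph on the $q^N$ indices by joining
distinct $\eta,\eta'$ when $B_{\eta\eta'}\neq0$ or $B_{\eta'\eta}\neq0$. Its average degree is at most
$2q^{c^2+3c}$. By Tur\'an's theorem it has an independent set of size at least
$q^N/(1+2q^{c^2+3c})$. The principal submatrix of $B$ on this set is diagonal and nonsingular, so
\[
  \rk B\;\geq\;q^{N-c^2-3c-1}.
\]
The two estimates give $k/20\leq c^2+4c+2$. This is false for large $h$, since $k=2^h$ and $c\leq h$.
\end{proof}

\begin{corollary}[$\AMC$ is not polynomially bounded]\label{cor:amc}
The line $f\amcle g$ is valid and both its sides have monotone circuits of size $O(n^3)$, but every
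$\AMC$ proof of it has size $n^{\Omega(\log n)}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:hrubes}, a proof of size $s$ gives a monotone circuit of size $O(s)$ for
$g-\epsilon f$, for some $\epsilon>0$. This polynomial has nonnegative coefficients, so
$\epsilon\leq1$. Apply Theorem~\ref{thm:main} and Proposition~\ref{prop:easy}.
\end{proof}

\section{The Boolean axioms}

Let $\AMC_{\mathrm{Bool}}$ be $\AMC$ with the additional axioms $p\amcle1$ and $p\amcle p^2$ for all
monotone polynomials $p$. Size is measured as before. Put
\[
  C=\sum_{B\in\mathcal B}\ \sum_{\{\alpha,\alpha'\}\subseteq\F,\ \alpha\neq\alpha'}
     x_B(\alpha)\,x_B(\alpha') .
\]
In Boolean terms, $C$ says that some coordinate has been given two values. By
Proposition~\ref{prop:easy}, $f$ and $g+C$ are the translations $F_A$ and $F_B$ of monotone Boolean
circuits of polynomial size.

\begin{theorem}[The Boolean axioms shorten proofs]\label{thm:boolean}
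The line $f\amcle g+C$ has an $\AMC_{\mathrm{Bool}}$ proof of size $n^{O(1)}$, and every $\AMC$ proof
of it has size $n^{\Omega(\log n)}$.
\end{theorem}

\begin{proof}
An $\AMC$ proof of size $s$ gives a monotone circuit of size $O(s)$ for $g+C-\epsilon f$, with
$\epsilon\in(0,1]$. The homogeneous part of highest degree of this polynomial is $g-\epsilon f$. To
compute that part, remove the zero gates and replace each sum gate whose children have different
degrees by its child of larger degree. So Theorem~\ref{thm:main} gives the lower bound.

For the upper bound, note that each of the following takes a constant number of lines in
$\AMC_{\mathrm{Bool}}$.
\begin{itemize}
\item $p\amcle p+p'$, using $0\amcle1$; and $p+p\amcle p$, using $2\amcle1$.
\item $pp'\amcle p$, using $p'\amcle1$.
\item From $p\amcle p'$ and $p\amcle p''$, the line $p\amcle p'p''$, using $p\amcle p^2$.
\end{itemize}
Write $p\amcle_Cp'$ for $p\amcle p'+C$. By these facts, transitivity and compatibility with $+$ and
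$\times$ also hold for $\amcle_C$, at constant cost. We use the notation of the proof of
Proposition~\ref{prop:easy}.

\medskip\noindent\emph{Step 1: merging the linear forms at a node.}
For each node $a$, with $\br_a=(r_1,\dots,r_t)$, and all $\beta\in\F^t$, we derive by induction on $j$
\begin{equation}\label{eq:merge}
  \prod_{i\leq t}Z_a^j[r_i,\beta_i]\ \amcle_C\ Z_a^j[\br_a,\beta] .
\end{equation}
For $j=0$ the two sides are equal. For $j>0$, expand each factor on the left by \eqref{eq:rec}. This
gives at most $q^3$ summands, indexed by $(\alpha_1,\dots,\alpha_t)$. A summand with two different
$\alpha_i$ is a multiple of a monomial of $C$, so it is $\amcle C$. In a summand with all $\alpha_i$
equal to $\alpha$, drop the repeated factors $x_{a,v_j}(\alpha)$ and use the induction hypothesis.
This bounds it by the summand for $\alpha$ in the expansion \eqref{eq:rec} of the right side. Adding
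these lines gives \eqref{eq:merge}.

Let $\hat g$ be obtained from \eqref{eq:g} by replacing each $Z_a[\br_a,\beta]$ with
$\prod_iZ_a[r_i,\beta_i]$. Following the circuit for $g$ gate by gate, we derive
$\hat g\amcle_Cg$ from \eqref{eq:merge}. The sum that defines $\hat g$ factors as
\[
  \hat g=Q\cdot\prod_{e=\{a,b\}}H_{a,b,r(e)},
\]
where
\[
  H_{a,b,r}=\sum_{\beta\in\F}Z_a[r,\beta]\,Z_b[r,\beta],\qquad
  Q=\sum_{\sum_\ell\eta_\ell\beta_\ell=0}\ \prod_\ell x_\ell(\eta_\ell)\,Z_\ell[r(\ell),\beta_\ell].
\]
It remains to derive $f\amcle\hat g$.

\medskip\noindent\emph{Step 2: one linear equation.}
Let $a\neq b$ be nodes and $r$ an exponent. Put
\[
  H^j=\sum_\beta Z_a^j[r,\beta]\,Z_b^j[r,\beta],\qquad
  E^j=\sum_\alpha x_{a,v_j}(\alpha)\,x_{b,v_j}(\alpha).
\]
Expand $H^j$ by \eqref{eq:rec}. The summands that use the same $\alpha$ at $a$ and at $b$ add up to
$H^{j-1}E^j$. So $H^{j-1}E^j\amcle H^j$, and by induction $\prod_jE^j\amcle H_{a,b,r}$. Dropping
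factors in \eqref{eq:f} gives $f\amcle\prod_jE^j$. Hence $f\amcle H_{a,b,r}$.

\medskip\noindent\emph{Step 3: the quadratic equation.}
For a wire $w=\{\ell,\ell^*\}$ put
\[
  U_w=H_{\ell,\ell^*,r(\ell)}\cdot\sum_\eta x_\ell(\eta)\,x_{\ell^*}(\eta).
\]
Step~2 and \eqref{eq:f} give $f\amcle U_w$. Order the wires as $w_1,w_2,\dots$. Define $Q^j[\tau]$
like $Q$, but using only the ends of the first $j$ wires and the condition
$\sum_\ell\eta_\ell\beta_\ell=\tau$. These polynomials are computed by a recurrence that sums over the
four labels of $w_j$. In the recurrence for $Q^j[0]$, the summands with $\eta_\ell=\eta_{\ell^*}$ and
$\beta_\ell=\beta_{\ell^*}$ add up to $Q^{j-1}[0]\,U_{w_j}$. By induction, $\prod_wU_w\amcle Q$.

\medskip
Combining the lines $f\amcle U_w$ and $f\amcle H_{a,b,r(e)}$ by the third fact above gives
$f\amcle\hat g$, and therefore $f\amcle g+C$. There are polynomially many lines. Every polynomial in
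them is obtained from the variables and the recurrences above by polynomially many further sums and
products.
\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}

Theorem~\ref{thm:main} holds for all monotone circuits and all shifts, and so gives a lower bound
for $\AMC$ itself. Three questions are left open by the method.

\paragraph{1. The DNF encoding.}
Is there a family of DNF tautologies $A$ for which $\chi(1)\amcle\chi(A)$ requires superpolynomial
$\AMC$ proofs? Lemmas~\ref{lem:heavy} and~\ref{lem:wires} rest on the fact that every product
vanishes outside $G$. For a tautology, $\chi(A)$ has full support, so this source of information is
absent. We prove nothing about that encoding.

\paragraph{2. An exponential bound.}
The bound is quasipolynomial because Lemma~\ref{lem:tree} allows only $O(\log k)$ bichromatic edges.
The lemma cannot allow more. With $2h$ such edges any cyclic interval of $k/2$ leaves can be given
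colour $1$, and for every $I$ some such interval contains $|I|/2\pm1$ elements of $I$. A stronger
bound would need a different treatment of the products in Step~4 of Section~\ref{sec:dichotomy}. The
techniques of \cite{NC26} for noncommutative circuits, whose gates also correspond to intervals, may
be relevant.

\paragraph{3. Formulas and Frege.}
We compute $f$ by a formula of depth three, but $g$ by a circuit. Is there a hard line in which both
sides have monotone formulas of polynomial size? Such a line would be needed to show that $\AMC$
does not simulate Frege on implications between monotone formulas.

\appendix

\section{Proof of the tree imbalance lemma}\label{sec:tree}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Put $c=\lfloor h/200\rfloor$ and $t=\lfloor h/6\rfloor$. Let $a_0,\dots,a_h$ be the leftmost path,
starting at the root. For $1\leq j\leq h$, let $\Lambda_j$ be the set of leaves below the right child
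of $a_{j-1}$. These sets are disjoint, and $|\Lambda_j|=2^{h-j}$.

The candidates for $I$ are the sets
\[
  I_\theta=\bigcup_{j:\ \theta_j=1}\Lambda_j ,
\]
where $\theta_1=1$, the bits $\theta_3,\theta_6,\dots,\theta_{3t}$ are arbitrary, and all other bits
are $0$. There are $2^t$ candidates, and each has size between $k/2$ and $k/2+k/7<3k/4$. We show
that fewer than $2^t$ of them fail.

Let $\mathcal U$ be the set of sums of at most $c$ numbers of the form $\pm2^i$, $0\leq i<h$, with
repetitions allowed. Then $|\mathcal U|\leq m:=\binom{2h+c}{c}$.

Take a colouring $\kappa$ as in the lemma, and put $\rho=|X|/k\in[\frac14,\frac34]$. For an edge from
a parent $a$ to a child $b$, define its \emph{jump} to be $\kappa(b)-\kappa(a)$ times the number of
leaves below $b$. At most $c$ jumps are nonzero. Summing colour differences along the paths to the
leaves gives two identities.
\begin{itemize}
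\item $|X|$ equals $\kappa(a_0)k$ plus the sum of all the jumps.
\item $|X\cap\Lambda_j|$ equals $\kappa(a_{j-1})2^{h-j}$ plus the sum of the jumps of the edges on the
  paths from $a_{j-1}$ to $\Lambda_j$.
\end{itemize}
The sets of edges in the second identity are disjoint for different $j$. Hence, for some
$u\in\mathcal U$,
\begin{equation}\label{eq:disc}
  |X\cap I_\theta|-\rho|I_\theta|
  =u+\sum_{j=1}^h\theta_j\,2^{h-j}\bigl(\kappa(a_{j-1})-\rho\bigr).
\end{equation}
The candidate $I_\theta$ fails only if, for some $\kappa$, this quantity has absolute value less than
$\sqrt k/14$.

Apart from $\theta$, the right side of \eqref{eq:disc} depends only on the triple consisting of $u$,
$\rho$ and the sequence $\kappa(a_0),\dots,\kappa(a_{h-1})$. There are at most $m$ values of $u$. By
the first identity there are at most $2m$ values of $\rho$. The sequence changes value at most $c$
times, so there are at most $2m$ sequences. In all there are at most $4m^3$ triples, from a list
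that does not depend on $\theta$.

Fix a triple. Each number $|\kappa(a_{j-1})-\rho|$ lies in $[\frac14,\frac34]$. Suppose that two
candidates first differ at position $j$, so that $j\leq3t\leq h/2$. Then their values of the right
side of \eqref{eq:disc} differ by at least
\[
  2^{h-j}\Bigl(\frac14-\frac34\sum_{i\geq1}8^{-i}\Bigr)=\frac{2^{h-j}}{7}\geq\frac{\sqrt k}{7}.
\]
So each triple makes at most one candidate fail.

Finally, $m\leq(e(2h+c)/c)^c\leq(401e)^{h/200}$, because the middle expression increases with $c$.
Since $\log_2(401e)<10.1$, we get $4m^3\leq4\cdot2^{0.152h}<2^t$ for large $h$. Some candidate
therefore does not fail, and multiplying \eqref{eq:disc} by $k$ gives the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGP02}
A.~Atserias, N.~Galesi and P.~Pudl\'ak.
Monotone simulations of non-monotone proofs.
\emph{J. Comput. Syst. Sci.} 65(4):626--638, 2002.

\bibitem{CDGM22}
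A.~Chattopadhyay, R.~Datta, U.~Ghosal and P.~Mukhopadhyay.
Monotone complexity of spanning tree polynomial re-visited.
In \emph{ITCS}, 2022. arXiv:2109.06941.

\bibitem{CDM21}
A.~Chattopadhyay, R.~Datta and P.~Mukhopadhyay.
Lower bounds for monotone arithmetic circuits via communication complexity.
In \emph{STOC}, 2021.

\bibitem{NC26}
\emph{Exponential lower bounds for non-commutative circuits}.
Preprint, arXiv:2612.06725, 2026.

\bibitem{Hrubes20}
P.~Hrube\v{s}.
On $\epsilon$-sensitive monotone computations.
\emph{Computational Complexity} 29, 2020.

\bibitem{HrubesYehudayoff16}
P.~Hrube\v{s} and A.~Yehudayoff.
On isoperimetric profiles and computational complexity.
In \emph{ICALP}, 2016.

\bibitem{JerrumSnir82}
M.~Jerrum and M.~Snir.
Some exact complexity results for straight-line computations over semirings.
\emph{J. ACM} 29(3):874--897, 1982.

\bibitem{Part26}
F.~Part.
Nonnegative rank bounds for the Algebraic Monotone Calculus.
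Preprint, arXiv:2611.01055, 2026.

\bibitem{Raz09}
R.~Raz.
Multi-linear formulas for permanent and determinant are of super-polynomial size.
\emph{J. ACM} 56(2), 2009.

\bibitem{RazYehudayoff11}
R.~Raz and A.~Yehudayoff.
Multilinear formulas, maximal-partition discrepancy and mixed-sources extractors.
\emph{J. Comput. Syst. Sci.} 77(1):167--190, 2011.

\bibitem{Valiant80}
L.~G.~Valiant.
Negation can be exponentially powerful.
\emph{Theoret. Comput. Sci.} 12:303--314, 1980.

\bibitem{Yehudayoff19}
A.~Yehudayoff.
Separating monotone VP and VNP.
In \emph{STOC}, 2019.

\end{thebibliography}

\end{document}
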